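\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}{Question}

\newcommand{\VR}{\mathcal{VR}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Vietoris-Rips complexes of hypercube graphs]{Homotopy types of Vietoris-Rips complexes of Hypercube Graphs at scale $4$ and at large scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E45, 55P10, 55N31, 55U10}
\keywords{Vietoris-Rips Complexes, Hypercube Graphs, Homotopy Types, Half Cubes, Independence Complexes}

\begin{document}

\begin{abstract}
The Vietoris-Rips complex $\VR(Q_m;r)$ of the hypercube graph is known to be a wedge of spheres, up to homotopy, for $r\le 3$. Feng, who settled the scale $3$, asked whether this holds at every scale. We settle the next scale: for $m\geq 5$,
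$$\VR(Q_m;4)\simeq \Big(\bigvee_{2^{m-5}\binom{m+1}{6}}S^{15}\Big)\vee\Big(\bigvee_{239\cdot 2^{m-6}\binom{m+1}{7}+\sum_{i=7}^{m}2^{i-7}\binom{i}{7}}S^{7}\Big).$$
We then answer Feng's question in the negative. For all $r\geq 21$ and all $m\geq r+2$, the homology of $\VR(Q_m;r)$ has torsion. Moreover, every finite complex is, after suspension, a homotopy retract of $\VR(Q_m;r)$ for all large $r$ and all $m\geq r+2$.
\end{abstract}

\maketitle

\section{Introduction}

Given a finite metric space $(X,d)$ and a scale $r\geq 0$, the Vietoris-Rips complex $\VR(X;r)$ has as its simplices the subsets of $X$ of diameter at most $r$. We study these complexes for the hypercube graph $Q_m$. Its vertices are the subsets of $[m]=\{1,\ldots,m\}$, or equivalently the binary strings of length $m$, and its metric is the Hamming distance $d(A,B)=|A\Delta B|$. The complex $\VR(Q_m;r)$ is a simplex if $m\le r$ and the boundary of a cross-polytope if $m=r+1$, so the range of interest is $m\geq r+2$.

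Adamaszek and Adams \cite{AA22} showed that $\VR(Q_m;2)$ is homotopy equivalent to a wedge of $3$-spheres and asked what happens at larger scales. Shukla \cite{Shu23} located the homology of $\VR(Q_m;3)$ in dimensions $4$ and $7$, and Feng \cite{Feng23} proved that, for $m\geq5$,
$$\VR(Q_m;3)\simeq \Big(\bigvee_{2^{m-4}\binom m4}S^7\Big)\vee\Big(\bigvee_{\sum_{i=4}^{m-1}2^{i-4}\binom i4}S^4\Big).$$
Feng also asked whether $\VR(Q_m;r)$ is always homotopy equivalent to a wedge of spheres \cite[Question 2]{Feng23}.

The later results for $r\geq4$ are partial. Adams and Virk \cite{AV24} gave lower bounds on the Betti numbers. They also report a computer calculation by Feng of the mod $2$ homology of $\VR(Q_6;4)$ up to dimension $15$, which found rank $239$ in dimension $7$ and rank $14$ in dimension $15$. Briggs, Feng and Wells \cite{BFW24} built facets and homology classes from Hadamard matrices. Connectivity bounds appear in \cite{BG23,BEG26}, and Selvaraja \cite{Sel26} found the top dimension of nonzero homology when $m=r+2$. Galetto, Monta\~no and Wellner \cite{GMW26} described the homology as a representation for $r\leq 3$ and for $r=m-1$. To our knowledge, no homotopy type with $4\le r\le m-2$ has been determined before.

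We determine all of them at scale $4$. In Theorem~\ref{main} we prove that, for $m\geq 5$,
$$\VR(Q_m;4)\simeq \Big(\bigvee_{2^{m-5}\binom{m+1}{6}}S^{15}\Big)\vee\Big(\bigvee_{239\cdot 2^{m-6}\binom{m+1}{7}+\sum_{i=7}^{m}2^{i-7}\binom{i}{7}}S^{7}\Big).$$
For $m=6,7,8$ there are $14$, $112$, $672$ copies of $S^{15}$ and $239$, $3825$, $34433$ copies of $S^7$. The proof uses no computer, and the case $m=6$ agrees with Feng's calculation.

We then show that the pattern does not continue. By Theorem~\ref{torsion}, for every $r\geq 21$,
$$\VR(Q_m;r)\text{ is homotopy equivalent to a wedge of spheres}\iff m\leq r+1.$$
In fact these complexes are universal up to suspension. Theorem~\ref{universal} states that if $X$ is any clique complex with $v$ vertices, $r\geq 2v+13$ and $m\geq r+2$, then an iterated suspension of $X$ is a homotopy retract of $\VR(Q_m;r)$. We do not decide the wedge of spheres question for $5\leq r\leq 20$.

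At scale $4$ we pass to the half cube and sort the simplices by the point of their convex hull nearest to the origin. This amounts to sorting them by their smallest enclosing Euclidean ball, as Bauer and Edelsbrunner \cite{BE17} do for \v Cech complexes. Coning off simplices with a vertex near their center is also the strategy of Zaremsky \cite{Zar24} for integer lattices. The faces of the half cube and the complexes $C_k$ below were studied by Green \cite{Gre09}, who related them to the scale $2$. The main new step is Lemma~\ref{cone}, which shows that only barycenters of faces contribute to the homotopy type. At large scales we combine Hamming codes with a relative version of the cross-polytopal cycles of \cite{Jon10,AV24}.

\medskip

Section~\ref{prelim} collects the topological tools. In Section~\ref{layers} we divide the complex at scale $4$ into layers and describe each layer, and in Section~\ref{main_sec} we assemble them. Section~\ref{large} treats large scales and is independent of Sections~\ref{layers} and~\ref{main_sec}. Section~\ref{open} lists some questions, and Appendix~\ref{counts} contains two counts.

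\section{Simplicial Complexes and Retractions}\label{prelim}

\textbf{Topological spaces.} We write $X\simeq Y$ for homotopy equivalence, $X\ast Y$ for the join and $\Sigma^NX$ for the $N$-fold suspension. An empty wedge of spheres is a point. A space $Y$ is a \emph{homotopy retract} of $X$ if the identity of $Y$ factors through $X$ up to homotopy. The homology of $Y$ is then a direct summand of that of $X$. Homology has integer coefficients.

We use the nerve theorem and the following standard facts; see \cite{Bjo95,Hatcher}. A map of CW complexes $A\cup B\to A'\cup B'$ is a homotopy equivalence if it restricts to homotopy equivalences of subcomplexes $A\to A'$, $B\to B'$ and $A\cap B\to A'\cap B'$ (the gluing lemma). The homotopy type obtained by attaching a $k$-cell depends only on the homotopy class of the attaching map, and a null-homotopic attaching map adds a wedge summand $S^k$.

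\begin{lemma}\label{hull}
Let $F$ be a polytope of dimension $k\geq1$, and let $c$ be a point of its relative interior. Let $U$ be the simplicial complex of all sets of vertices of $F$ whose convex hull misses $c$. Then $U\simeq S^{k-1}$.
\end{lemma}

\begin{proof}
We may assume that $F\subset\mathbb R^k$ and $c=0$. The open hemispheres $\{u\in S^{k-1}:\langle u,x\rangle>0\}$, where $x$ runs over the vertices of $F$, cover $S^{k-1}$. Several of them have a common point exactly when the convex hull of the corresponding vertices misses $0$, and their intersection is then contractible. So $U$ is the nerve of this cover, and the nerve theorem applies.
\end{proof}

\textbf{Independence complexes.} The simplices of the independence complex $\Ind(G)$ of a graph $G$ are the sets of pairwise nonadjacent vertices. Every clique complex is of this form, and disjoint unions of graphs correspond to joins of complexes. We write $G[W]$ for the subgraph induced on $W$.

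The Alexander dual of a complex $X$ on a set $W$ is $X^*=\{\sigma\subseteq W:W\setminus\sigma\notin X\}$. Alexander duality gives $\tilde H_i(X^*)\cong \tilde H^{|W|-i-3}(X)$. We need two results of Csorba \cite{Cso09}.

\begin{lemma}[Csorba]\label{csorba}
Let $\Gamma$ be a graph without isolated vertices.
\begin{itemize}
\item[i)] If $H$ is obtained by placing one new vertex on every edge of $\Gamma$, then $\Ind(H)\simeq\Sigma(\Ind(\Gamma)^*)$.
\item[ii)] If $H$ is obtained by placing three new vertices on one edge of $\Gamma$, then $\Ind(H)\simeq \Sigma\Ind(\Gamma)$.
\end{itemize}
\end{lemma}

For $W=\emptyset$, the next lemma is the familiar way of detecting a cross-polytopal cycle by a maximal simplex \cite{Jon10,AV24}.

\begin{lemma}\label{retract}
Let $S,S',W$ be disjoint sets of vertices of a graph $G$ such that:
\begin{itemize}
\item[i)] $G[S\cup S']$ is a perfect matching between $S$ and $S'$;
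\item[ii)] no edge joins $W$ to $S\cup S'$;
\item[iii)] every vertex outside $S\cup W$ has a neighbor in $S$.
\end{itemize}
Then $\Ind(G)$ retracts onto a subcomplex homeomorphic to $\Sigma^{|S|}\Ind(G[W])$.
\end{lemma}

\begin{proof}
By i) and ii), $\Ind(G[S\cup S'\cup W])$ is the join of $\Ind(G[W])$ with $|S|$ copies of $S^0$. Define a vertex map $\rho$ as follows. It fixes $S\cup W$. For any other vertex $u$, choose a neighbor $s\in S$ and let $\rho(u)$ be the partner $s'\in S'$ of $s$. By i), $\rho$ also fixes $S'$.

Suppose that $\rho(u)$ and $\rho(u')$ are adjacent. If both are in $W$, then they equal $u$ and $u'$. Otherwise they are partners, say $\rho(u)=s$ and $\rho(u')=s'$. Then $u=s$, and $u'$ is a neighbor of $s$. In both cases $u$ and $u'$ are adjacent. So $\rho$ takes independent sets to independent sets, and it is a simplicial retraction.
\end{proof}

\section{Faces of the half cube and Layers of $\VR(Q_m;4)$}\label{layers}

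In this section and the next, $m\geq5$ and $n=m+1$. For $x\in\{\pm1\}^n$ let $x^-=\{i:x_i=-1\}$, and call $x$ even or odd according to the size of $x^-$. Let $V$ be the set of even vectors, with the Hamming distance $d$. All distances in $V$ are even, and $\langle x,y\rangle=n-2d(x,y)$. Put
$$K=\VR(V;4).$$
Send $A\subseteq[m]$ to the vector $x\in V$ for which $x^-$ is $A$ or $A\cup\{n\}$. This bijection preserves even distances and increases odd distances by $1$. Hence
$$\VR(Q_m;4)\cong K.$$
Changing the signs of an even number of coordinates is a linear isometry preserving $V$, and these isometries act transitively on $V$. We write $\one=(1,\ldots,1)$.

\subsection{Faces of the half cube}
Let $P=\conv V$. For $2\le k\le n$, a \emph{half $k$-cube} is the convex hull of the even vertices of a $k$-dimensional face of the cube $[-1,1]^n$. It has $k$ free coordinates, and its dimension is $k$ if $k\geq3$. There are $2^{n-k}\binom nk$ half $k$-cubes. For a face $F$ of $P$, possibly $P$ itself, let $c_F$ be the barycenter of its vertices. The list of faces in the next lemma is known \cite{Gre09}.

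\begin{lemma}\label{faces}
Every nonempty face $F$ of $P$ is a vertex, a half $k$-cube, or a simplex spanned by at least three neighbors of one odd vector. For $x\in V$ we have $\langle x,c_F\rangle\leq|c_F|^2$, with equality exactly when $x\in F$.
\end{lemma}

\begin{proof}
Let $F$ maximize $\langle\cdot,w\rangle$ on $P$, and assume that $\one\in F$. Then $w_i+w_j\geq0$ for $i\neq j$, and $x\in V$ lies in $F$ exactly when $\sum_{i\in x^-}w_i=0$. If all $w_i\geq0$, this says that $x^-\subseteq\{i:w_i=0\}$, so $F$ is a vertex or a half cube. If, say, $w_1<0$, then $w_j\geq -w_1$ for all $j\ne1$. So $x^-$ is empty or a pair $\{1,j\}$ with $w_j=-w_1$, and the vertices of $F$ are neighbors of $(-1,1,\ldots,1)$. Two such neighbors span a half $2$-cube. This proves the first statement.

For the second, it suffices to see that $\langle\cdot,c_F\rangle$ is maximized on $V$ exactly at the vertices of $F$. This is clear for a vertex. It is also clear for a half cube, where $c_F$ is zero in the free coordinates and agrees with $F$ in the others. Finally, let the vertices of $F$ arise from an odd vector $u$ by changing one coordinate in a set $I$, where $|I|\geq3$. Then $(c_F)_i=u_i(1-2/|I|)$ for $i\in I$ and $(c_F)_i=u_i$ otherwise. So
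$$\langle x,c_F\rangle=\langle u,c_F\rangle-2\sum_{i:\,x_i\neq u_i}|(c_F)_i|.$$
The sum is nonempty for $x\in V$, and it is smallest exactly when it consists of one term with $i\in I$.
\end{proof}

In particular $c_F$ is the point of $F$ nearest to the origin. Since it lies in the relative interior of $F$, every proper face of $F$ has a barycenter of larger norm. For a subcomplex $L$ of $K$, let $L[F]$ consist of the simplices of $L$ with all vertices in $F$.

\subsection{Layers}
For a nonempty simplex $\sigma\in K$, let $b(\sigma)$ be the point of $\conv\sigma$ nearest to the origin. Thus
\begin{equation}\label{nearest}
b(\sigma)=b\iff b\in\conv\sigma\ \text{ and }\ \langle x,b\rangle\geq|b|^2\text{ for all }x\in\sigma .
\end{equation}
In any expression of $b=b(\sigma)$ as a convex combination of $\sigma$, the vertices with positive coefficient satisfy $\langle x,b\rangle=|b|^2$. If $\emptyset\neq\tau\subseteq\sigma$, then either $b(\tau)=b(\sigma)$ or $|b(\tau)|>|b(\sigma)|$. The \emph{layer} of a point $b$ is
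$$\Lambda_b=\{\sigma\in K: b(\sigma)=b\}.$$
Any $x,x'\in\sigma$ satisfy $\langle x,x'\rangle\geq n-8$, with strict inequality when $x=x'$. Averaging gives
\begin{equation}\label{variance}
n-|b|^2<8\qquad\text{for all }\sigma\in K\text{ and }b\in\conv\sigma .
\end{equation}

The following lemma is the key to the scale $4$.

\begin{lemma}\label{cone}
Suppose that $b\in P$ is not the barycenter of a face of $P$, and let $v\in V$ maximize $\langle v,b\rangle$. Then $\langle v,b\rangle>|b|^2$, and $\sigma\cup\{v\}\in K$ for every $\sigma\in\Lambda_b$.
\end{lemma}

\begin{proof}
Since $b\in P$, we have $\langle v,b\rangle\geq|b|^2$. If equality held, then $b$ would lie on the face $F$ maximizing $\langle\cdot,b\rangle$. It would be the point of $F$ nearest to the origin, which is $c_F$. So the inequality is strict.

Assume that $v=\one$. For $T\subseteq[n]$ put $w(T)=\sum_{i\in T}b_i$, so that $\langle x,b\rangle=\langle\one,b\rangle-2w(x^-)$. By the choice of $v$,
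\begin{equation}\label{evenpos}
w(T)\geq0\quad\text{whenever $|T|$ is even.}
\end{equation}
Let $t=\frac12(\langle\one,b\rangle-|b|^2)>0$. Fix $\sigma\in\Lambda_b$ and write $b=\sum_{x\in\tau}\mu_xx$, where $\tau\subseteq\sigma$, all $\mu_x>0$ and $\sum\mu_x=1$. By \eqref{nearest}, $w(x^-)\leq t$ for $x\in\sigma$, with equality for $x\in\tau$.

Suppose that some $y\in\sigma$ has $d(y,v)>4$. Then $J=y^-$ has even size at least $6$. Let $\tau_0=\{x\in\tau:x^-\subseteq J\}$. We derive a contradiction in each of two cases.

\begin{itemize}
\item[i)] Assume that $\tau_0=\emptyset$. Then
$$\sum_{i\notin J}\frac{1-b_i}2=\sum_{x\in\tau}\mu_x\,|x^-\setminus J|\geq1 .$$
On the other hand,
$$4\geq\sum_{x\in\tau}\mu_x\,d(x,y)=\frac{|J|+w(J)}2+\sum_{i\notin J}\frac{1-b_i}2 .$$
By \eqref{evenpos} this forces $|J|=6$, $w(J)=0$ and $\sum_{i\notin J}(1-b_i)=2$. Apply \eqref{evenpos} to a pair in $J$ and to its complement in $J$. We get $b_i+b_j=0$ for all distinct $i,j\in J$, so $b$ vanishes on $J$. Then \eqref{evenpos} gives $b_i\geq0$ for all $i$. Therefore
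$$n-|b|^2=6+\sum_{i\notin J}(1-b_i)(1+b_i)\geq8,$$
contrary to \eqref{variance}.

\item[ii)] Assume that $\tau_0\neq\emptyset$. For $x\in\tau_0$ the set $J\setminus x^-$ has even size, so $t=w(x^-)\leq w(J)\leq t$. Let a subscript $J$ denote restriction to the coordinates in $J$. Then
$$\langle x_J,b_J\rangle=w(J)-2w(x^-)=-t\qquad(x\in\tau_0).$$
Put $\alpha=\sum_{x\in\tau_0}\mu_xx_J$ and $\gamma=\sum_{x\in\tau\setminus\tau_0}\mu_xx_J$. Then $b_J=\alpha+\gamma$ and $\langle\alpha,b_J\rangle<0$.

Now any $x\in\tau_0$ and $x'\in\tau\setminus\tau_0$ differ in a coordinate outside $J$. So they differ in at most three coordinates of $J$, and $\langle x_J,x'_J\rangle\geq|J|-6\geq0$. Hence $\langle\alpha,b_J\rangle=|\alpha|^2+\langle\alpha,\gamma\rangle\geq0$, a contradiction.\qedhere
\end{itemize}
\end{proof}

It remains to look at barycenters. By Lemma~\ref{faces} and \eqref{nearest},
\begin{equation}\label{central}
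\Lambda_{c_F}=\{\sigma\in K[F]:c_F\in\conv\sigma\}.
\end{equation}
If $F$ is not a half $k$-cube with $k\geq6$, then its vertex set has diameter at most $4$, and $K[F]$ is a full simplex. The other faces are covered by the next lemma. The simplices in part ii) are the Hadamard simplices of order $8$; compare \cite{BFW24}.

\begin{lemma}\label{halfcubes}
Let $F$ be a half $k$-cube.
\begin{itemize}
\item[i)] If $k=6$, then $K[F]$ is the boundary of a cross-polytope with $32$ vertices. It has a $15$-simplex $\sigma_F\in\Lambda_{c_F}$ that is maximal in $K$.
\item[ii)] If $k=7$, then $\Lambda_{c_F}$ consists of $240$ simplices. Each is maximal in $K$ and is the vertex set of a regular $7$-simplex with center $c_F$.
\item[iii)] If $k\geq8$, then $\Lambda_{c_F}=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Two vertices of $F$ are at distance more than $4$ exactly when they are antipodal in $F$, which gives the first claim. Split the free coordinates into two triples. Let $\sigma_F$ consist of the vertices of $F$ whose coordinates in the first triple have product $1$. On the free coordinates, $\sigma_F=T_1\times T_2$, where each $T_i$ is a parity class of $\{\pm1\}^3$. So $\sigma_F$ has $16$ vertices, diameter $4$ and barycenter $c_F$.

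The largest distance from a point of $\{\pm1\}^3$ to a point of $T_i$ is $2$ if the point lies in $T_i$, and $3$ otherwise. So every $y\in V\setminus\sigma_F$ is at distance more than $4$ from some vertex of $\sigma_F$.

ii) We use only the free coordinates. Then $c_F=0$, and any two vertices of a simplex of $K[F]$ have inner product at least $-1$. Let $\sigma\in\Lambda_{c_F}$. By Carath\'eodory's theorem, $0=\sum_{i=1}^s\mu_ix_i$ is a convex combination of $s\leq8$ distinct vertices of $\sigma$. Then
$$0=\Big|\sum\mu_ix_i\Big|^2\geq 7\sum\mu_i^2-\Big(1-\sum\mu_i^2\Big)\geq\frac8s-1\geq0 .$$
So $s=8$, all $\mu_i=1/8$, and $\langle x_i,x_j\rangle=-1$ for $i\neq j$. Thus the $x_i$ span a regular simplex with center $0$.

Let $y\in V$ be within distance $4$ of every $x_i$. The free coordinates contribute $7/2$ to the average of the distances $d(y,x_i)$, so $y\in F$. The barycentric coordinates of $y$ with respect to the $x_i$ are $(\langle y,x_i\rangle+1)/8\geq0$. So $y\in\conv\{x_1,\ldots,x_8\}$. Since $y$ is a vertex of the cube, it is one of the $x_i$. Hence $\sigma=\{x_1,\ldots,x_8\}$, and $\sigma$ is maximal in $K$.

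Conversely, eight vertices of $F$ at mutual distance $4$ have a sum of squared norm $56-56=0$, so they form a simplex of $\Lambda_{c_F}$. There are $240$ such sets by Proposition~\ref{fano}.

iii) Here $n-|c_F|^2=k\geq8$, so this follows from \eqref{variance}.
\end{proof}

\section{Homotopy types of $\VR(Q_m;4)$ for $m\geq5$}\label{main_sec}

We first remove the maximal simplices found in Lemma~\ref{halfcubes} and identify what remains with a subcomplex of $P$. Then we put these simplices back.

For each half $6$-cube $F$, fix any simplex $\sigma_F$ with the properties in Lemma~\ref{halfcubes} i). Let $L$ be the subcomplex of $K$ obtained by removing the simplices $\sigma_F$ and the layers $\Lambda_{c_E}$ of all half $7$-cubes $E$. If a face of $P$ contains a removed simplex, then it contains the corresponding barycenter, and hence the whole corresponding half cube.

For $k=6,7$, let $C_k$ be the polytopal complex of all faces of $P$ other than the half $j$-cubes with $j>k$. For every face $F$ of $C_6$, the complex $L[F]$ is contractible: it is either a full simplex or a $15$-sphere with one open facet removed. So, by induction on the dimension of the faces, there is a continuous map
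$$g:C_6\to L\qquad\text{with }g(F)\subseteq L[F]\text{ for every face }F\text{ of }C_6 .$$
Let $f:K\to P$ be the map that fixes the vertices and is affine on simplices. Then $fg$ maps each face of $C_6$ into itself. The straight-line homotopy from $fg$ to the inclusion also preserves each face.

\begin{lemma}\label{compare}
The map $g:C_6\to L$ is a homotopy equivalence. For every half $7$-cube $E$, so is its restriction $\partial E\to L[E]$.
\end{lemma}

\begin{proof}
List the distinct points of the form $b(\sigma)$ or $c_F$ as $p_1,\ldots,p_\ell$, with $|p_1|\geq\cdots\geq|p_\ell|$. Let $L_j$ consist of the simplices of $L$ in the layers of $p_1,\ldots,p_j$. Let $D_j$ be the union of the faces of $C_6$ whose barycenter is one of $p_1,\ldots,p_j$. These are subcomplexes of $L$ and $C_6$, and $g(D_j)\subseteq L_j$. We show by induction that $g:D_j\to L_j$ is a homotopy equivalence. For $j=0$ both spaces are empty. There are three cases for $b=p_j$.

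\begin{itemize}
\item[i)] The point $b$ is not a barycenter. Then $D_j=D_{j-1}$ and $L_j\setminus L_{j-1}=\Lambda_b$. Take $v$ as in Lemma~\ref{cone}. By that lemma and \eqref{nearest}, $\Lambda_b$ is closed under adding and deleting $v$. So it splits into pairs $(\sigma,\sigma\cup\{v\})$ with $v\notin\sigma$. Removing the pairs in order of decreasing dimension collapses $L_j$ onto $L_{j-1}$.

\item[ii)] The point $b$ is the barycenter of a half $k$-cube with $k\geq7$. Then $D_j=D_{j-1}$, and $L_j=L_{j-1}$ by Lemma~\ref{halfcubes} and the definition of $L$.

\item[iii)] The point $b$ is $c_F$ for a face $F$ of $C_6$. If $F$ is a vertex, both spaces gain an isolated point. So let $k=\dim F\geq1$. We have $D_j=D_{j-1}\cup F$ and $D_{j-1}\cap F=\partial F$. By \eqref{central},
$$L_j=L_{j-1}\cup L[F],\qquad U:=L_{j-1}\cap L[F]=\{\sigma\in L[F]:c_F\notin\conv\sigma\}.$$
Every set of vertices of $F$ whose convex hull misses $c_F$ belongs to $L[F]$. Indeed, when $F$ is a half $6$-cube, such a set contains no antipodal pair and is not $\sigma_F$; in the other cases $L[F]$ is a full simplex. So $U\simeq S^{k-1}$ by Lemma~\ref{hull}.

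The composite $\partial F\xrightarrow{g}U\xrightarrow{f}F\setminus\{c_F\}$ is homotopic to the inclusion, which is a homotopy equivalence. All three spaces have the homotopy type of $S^{k-1}$, so $g:\partial F\to U$ is a homotopy equivalence. Both $F$ and $L[F]$ are contractible, and the gluing lemma completes the step.
\end{itemize}

This proves the first statement. For the second, delete the fixed coordinates of $E$ and, if necessary, change the sign of one free coordinate. This identifies $\partial E$, $L[E]$ and the restriction of $g$ with a choice of $C_6$, $L$ and $g$ for $n=7$. So the first statement applies.
\end{proof}

\begin{theorem}\label{main}
For $m\geq5$, the complex $\VR(Q_m;4)$ is homotopy equivalent to
$$\Big(\bigvee_{2^{m-5}\binom{m+1}{6}}S^{15}\Big)\vee\Big(\bigvee_{239\cdot 2^{m-6}\binom{m+1}{7}+\sum_{i=7}^{m}2^{i-7}\binom{i}{7}}S^{7}\Big).$$
\end{theorem}

\begin{proof}
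The complex $K$ is obtained from $L$ by attaching the removed simplices. The boundary of $\sigma_F$ lies in the contractible complex $L[F]$. So each of the $2^{n-6}\binom n6$ simplices $\sigma_F$ contributes a wedge summand $S^{15}$.

Let $E$ be a half $7$-cube and let $\tau\in\Lambda_{c_E}$. The map $f$ sends $L[E]$ into $E\setminus\{c_E\}$, and $fg|_{\partial E}$ is homotopic to the inclusion. By Lemma~\ref{compare}, $f:L[E]\to E\setminus\{c_E\}$ is therefore a homotopy equivalence. Also $f$ embeds $\tau$ as a $7$-simplex with $c_E$ in its interior. So the inclusion $\partial\tau\to L[E]$ is a homotopy equivalence. Since $L[E]\simeq S^6$, this inclusion is homotopic to the composite of a homeomorphism $\partial\tau\to\partial E$ with $g$.

By Lemma~\ref{compare} again, $L$ together with all these simplices $\tau$ is homotopy equivalent to $C_6$ with $240$ copies of each half $7$-cube $E$ attached along $\partial E$. Attaching one copy of each gives $C_7$. The other $239$ copies then have null-homotopic attaching maps. Hence
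$$K\simeq \Big(\bigvee_{2^{n-6}\binom n6}S^{15}\Big)\vee\Big(\bigvee_{239\cdot2^{n-7}\binom n7}S^7\Big)\vee C_7 .$$
By Proposition~\ref{skeleton}, $C_7$ is homotopy equivalent to a wedge of $\sum_{i=7}^{n-1}2^{i-7}\binom i7$ copies of $S^7$. Substituting $n=m+1$ gives the formula.
\end{proof}

\section{Retracts of $\VR(Q_m;r)$ at large scales}\label{large}

The map $A\mapsto A\cap[r+2]$ does not increase distances. So $\VR(Q_m;r)$ retracts onto $\VR(Q_{r+2};r)$ for all $m\geq r+2$, and it suffices to find retracts of the latter complex. Throughout this section,
$$r\geq12,\qquad a=r-11,$$
and $H$ is an induced subgraph of the graph $Q_a$. We show how to plant $\Ind(H)$ in $\VR(Q_{r+2};r)$.

\subsection{A covering map}
Identify $Q_{r+2}$ with $\FF^{r+2}$. In this section $e_i$ denotes a standard basis vector, $\one$ the all-ones vector and $|x|$ the Hamming weight. We have $\VR(Q_{r+2};r)=\Ind(G)$, where $G$ is the Cayley graph of $\FF^{r+2}$ with the $r+3$ generators
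$$g_0=\one,\qquad g_i=\one+e_i\quad(1\le i\le r+2).$$
These vectors span $\FF^{r+2}$, so they satisfy exactly one nontrivial linear relation. Since $g_1+\cdots+g_{r+2}=(r+3)\one$, the relation involves all of $g_1,\ldots,g_{r+2}$, and it involves $g_0$ exactly when $r$ is even. In both cases it has an odd number of terms.

As $r+3=a+7+7$, we may therefore regard $G$ as the Cayley graph, with the standard generators, of
$$(\FF^a\times\FF^7\times\FF^7)/\langle(z,\one,\one)\rangle ,$$
where $z\in\FF^a$ has odd weight. Let $B$ be the Cayley graph, with the standard generators, of
$$(\FF^a\times\FF^7)/\langle(z,\one)\rangle .$$
The vector $(z,\one)$ has even weight. So the vertices of $B$ have a well-defined parity, and adjacent vertices have opposite parities. Each vertex of $B$ has a unique representative $(u,x)$ with $|x|\leq3$, which we always use. If $|x|\leq2$, its neighbors are the same as in $Q_a\times Q_7$. We identify $H$ with the induced subgraph of $B$ on the vertices $(h,0)$, $h\in H$.

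Call the elements of $\FF^3$ \emph{colors} and number them $0,1,\ldots,7$, with $0$ the zero vector. Let $\phi:\FF^7\to\FF^3$ be a linear map that sends the seven basis vectors to the seven nonzero colors. Its kernel is the Hamming code, which has $16$ elements and contains $\one$. So
$$\pi([u,x,y])=([u,x],\phi(y))$$
is a well-defined map from the vertices of $G$ to pairs consisting of a vertex of $B$ and a color. It has the following property.
\begin{itemize}
\item[$(\ast)$] A vertex of $G$ above $(w,c)$ has exactly one neighbor above $(w',c)$ for each neighbor $w'$ of $w$ in $B$, exactly one neighbor above $(w,c')$ for each color $c'\neq c$, and no other neighbors.
\end{itemize}

\begin{lemma}\label{coloring}
One can assign two distinct colors $s(w),s'(w)$ to each vertex $w$ of $B$ outside $H$ so that the sets $p(w)=\{s(w),s'(w)\}$ satisfy the following.
\begin{itemize}
\item[i)] If $w$ and $w'$ are adjacent, then $p(w)\cap p(w')=\emptyset$.
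\item[ii)] If $w$ has a neighbor in $H$, then $0\notin p(w)$.
\item[iii)] For each $h\in H$ and each color $c\neq0$, some neighbor $w\notin H$ of $h$ has $s(w)=c$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the \emph{palette} of an even vertex be $\{0,1,2,3\}$ and that of an odd vertex be $\{4,5,6,7\}$. Put $j^+=j+1$ for $1\leq j\leq6$, and $7^+=1$. For each $j\in[7]$ choose
$$\alpha_j\in\{1,2,3\}\setminus\{j,j^+\},\qquad \beta_j\in\{4,5,6,7\}\setminus\{j,j^+\}.$$
Call the vertices $(h,e_j)$ with $h\in H$ and $j\in[7]$ \emph{special}. Give $(h,e_j)$ the colors $(s,s')=(j^+,\alpha_j)$ if it is even, and $(s,s')=(j,\beta_j)$ if it is odd. Then iii) holds, and ii) holds for special vertices. Adjacent special vertices have the same $j$ and opposite parities, so i) holds for them.

Now let $w=(u,x)$ be neither special nor in $H$. Call a color in the palette of $w$ \emph{forbidden} if a special neighbor of $w$ uses it, or if it is $0$ and $w$ has a neighbor in $H$. Each special vertex has its color $s'$ in its own palette, so it forbids at most one color for $w$. We count the forbidden colors.
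\begin{itemize}
\item If $x=0$, then $w$ has no special neighbor, and only $0$ can be forbidden.
\item If $|x|=1$, then $u\notin H$, so $w$ has no neighbor in $H$. Its special neighbors have the form $(h,x)$ and all carry the same pair of colors. So at most one color is forbidden.
\item If $|x|\geq2$, then $w$ has no neighbor in $H$ and at most two special neighbors. So at most two colors are forbidden.
\end{itemize}
Hence we can give $w$ two colors from its palette that are not forbidden. Adjacent vertices have disjoint palettes, so i) and ii) hold everywhere.
\end{proof}

\begin{prop}\label{plant}
Let $r\geq12$, let $m\geq r+2$, and let $H$ be a nonempty induced subgraph of $Q_{r-11}$. Then $\VR(Q_m;r)$ retracts onto a subcomplex homeomorphic to an iterated suspension of the join of $16$ copies of $\Ind(H)$.
\end{prop}

\begin{proof}
We may take $m=r+2$. Choose colors as in Lemma~\ref{coloring}, and put
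\begin{gather*}
S=\pi^{-1}\{(w,s(w)):w\notin H\},\qquad S'=\pi^{-1}\{(w,s'(w)):w\notin H\},\\
W=\pi^{-1}\{(h,0):h\in H\}.
\end{gather*}
We check the hypotheses of Lemma~\ref{retract} using $(\ast)$. By Lemma~\ref{coloring} i), the only neighbor in $S\cup S'$ of a vertex above $(w,s(w))$ is its unique neighbor above $(w,s'(w))$, and vice versa. By Lemma~\ref{coloring} ii), no edge joins $W$ to $S\cup S'$. A vertex above $(w,c)$ with $w\notin H$ and $c\neq s(w)$ has a neighbor above $(w,s(w))$, and this neighbor is in $S$. A vertex above $(h,c)$ with $h\in H$ and $c\neq0$ has a neighbor in $S$ by Lemma~\ref{coloring} iii).

The set $W$ consists of the distinct vertices $[h,0,y]$ with $h\in H$ and $y\in\ker\phi$. Edges between them change only $h$. So $G[W]$ is a disjoint union of $16$ copies of $H$, and Lemma~\ref{retract} gives the result.
\end{proof}

\subsection{Torsion and universality}
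It remains to choose $H$. Let $\Gamma_{5,5}$ be the graph on the squares of a $5\times5$ board in which two squares are adjacent if they share a row or a column. Its independence complex is the chessboard complex $M_{5,5}$, and $\tilde H_2(M_{5,5})\cong\ZZ/3$; see Shareshian and Wachs \cite{SW07}.

\begin{theorem}\label{torsion}
For $r\geq21$ and $m\geq r+2$, some homology group of $\VR(Q_m;r)$ has $\ZZ/3$ as a direct summand. Consequently, for $r\geq 21$, the complex $\VR(Q_m;r)$ is homotopy equivalent to a wedge of spheres if and only if $m\leq r+1$.
\end{theorem}

\begin{proof}
Split $[10]$ into five rows and five columns. Let $H$ be the subgraph of $Q_{10}\subseteq Q_{r-11}$ induced on the sets of size $2$ or $3$ that contain both a row and a column. The sets of size $2$ are the squares of the board. Each set of size $3$ contains exactly two squares, and this is a bijection with the edges of $\Gamma_{5,5}$. So $H$ is $\Gamma_{5,5}$ with one new vertex on every edge.

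The group $\tilde H^3(M_{5,5})$ has $\ZZ/3$ as a summand. By Lemma~\ref{csorba} i) and Alexander duality, so does a homology group of $\Ind(H)$. By the K\"unneth formula for joins, the same holds for the join of $16$ copies of $\Ind(H)$. Proposition~\ref{plant} now gives the first statement.

A wedge of spheres has free homology. For $m\leq r+1$ the complex is a simplex or a sphere. This gives the second statement.
\end{proof}

\begin{theorem}\label{universal}
Let $X$ be a clique complex with $v\geq1$ vertices. If $r\geq2v+13$ and $m\geq r+2$, then $\Sigma^NX$ is a homotopy retract of $\VR(Q_m;r)$ for some $N$.
\end{theorem}

\begin{proof}
Let $X_+$ be $X$ with one extra isolated vertex. Both $X$ and $S^0$ are retracts of $X_+$. Write $X_+=\Ind(\Gamma)$, where $\Gamma$ has vertex set $\ZZ/(v+1)$. The extra vertex is adjacent in $\Gamma$ to all the others, so $\Gamma$ has no isolated vertices. Let $q$ be the number of edges of $\Gamma$, and let $H$ be obtained by placing three new vertices on every edge. By Lemma~\ref{csorba} ii), $\Ind(H)\simeq\Sigma^qX_+$.

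We embed $H$ in $Q_{2v+2}$, with coordinates named $i$ and $\bar i$ for $i\in\ZZ/(v+1)$. Send the vertex $i$ of $\Gamma$ to $\{i\}$. For an edge $ij$, put $k=i+j$ and send the subdivided edge to the path
$$\{i\},\quad\{i,\bar k\},\quad\{i,j,\bar k\},\quad\{j,\bar k\},\quad\{j\}.$$
The set $\{i,\bar k\}$ determines $j$, so each interior vertex lies on just one path. Comparing inclusions among the listed sets shows that the image is an induced copy of $H$.

Since $r-11\geq2v+2$, Proposition~\ref{plant} shows that an iterated suspension of the join of $16$ copies of $X_+$ is a homotopy retract of $\VR(Q_m;r)$. Retract one copy onto $X$ and the other $15$ onto $S^0$. The join then retracts onto $\Sigma^{15}X$, and the theorem follows.
\end{proof}

The barycentric subdivision of a finite simplicial complex is a clique complex, so Theorem~\ref{universal} applies to every nonempty finite complex. In particular, every finite abelian group is a summand of a homology group of $\VR(Q_m;r)$ for all large $r$ and all $m\geq r+2$.

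\section{Intermediate Scales $5\leq r\leq20$}\label{open}

By \cite{AA22,Feng23} and Theorem~\ref{main}, the complex $\VR(Q_m;r)$ is homotopy equivalent to a wedge of spheres whenever $r\leq4$. By Theorem~\ref{torsion}, it is not when $r\geq21$ and $m\geq r+2$. We do not claim that $21$ is optimal. An induced subgraph of $Q_a$ with $a<10$ whose independence complex has torsion would lower the bound to $a+11$.

\begin{ques}
What is the smallest $r$ for which some $\VR(Q_m;r)$ is not homotopy equivalent to a wedge of spheres? In particular, is $\VR(Q_7;5)$ a wedge of spheres up to homotopy?
\end{ques}

Feng \cite[Question 1]{Feng23} defines $m(r)$ as the least $m$ at which all the sphere dimensions occurring at scale $r$ are present, and asks whether $m(4)=7$. Theorem~\ref{main} gives $m(4)=6$. The homological version of this problem makes sense at every scale.

\begin{ques}
For fixed $r\geq5$, in which dimensions is the homology of $\VR(Q_m;r)$ nonzero for large $m$, and at which $m$ does each of these dimensions first occur?
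\end{ques}

\appendix
\section{Two Counts}\label{counts}

We keep the notation of Sections~\ref{layers} and~\ref{main_sec}.

\begin{prop}\label{fano}
A half $7$-cube has exactly $240$ sets of eight vertices at mutual distance $4$.
\end{prop}

\begin{proof}
Fix one of the $64$ vertices, say $x$. A vertex at distance $4$ from $x$ is determined by the triple of free coordinates in which it agrees with $x$. Two such vertices are at distance $4$ exactly when their triples meet in one point. Seven triples with this property cover $21$ different pairs, hence all pairs of the seven coordinates. So they are the lines of a Fano plane, and conversely every Fano plane gives such triples. There are $7!/168=30$ Fano planes on seven labeled points. The total is $64\cdot30/8=240$.
\end{proof}

The homology of the complexes $C_k$ was computed by Green \cite{Gre09}. We include a short proof of the statement that we use.

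\begin{prop}\label{skeleton}
The complex $C_7$ is homotopy equivalent to a wedge of $\sum_{i=7}^{n-1}2^{i-7}\binom i7$ copies of $S^7$.
\end{prop}

\begin{proof}
Let $I=[-1,1]$, and let $I^n_k$ be the $k$-skeleton of the cube $I^n$. For an odd vertex $u$, let $T_u$ be the simplex spanned by $u$ and its $n$ neighbors. The cube is subdivided into $P$ and the simplices $T_u$, and
$$Z:=C_7\cup\bigcup_uT_u=I^n_7\cup\bigcup_uT_u .$$
Each $T_u$ is a cone with apex $u$ over a face of $C_7$, and it meets the rest of $Z$ in that face. So $Z\simeq C_7$. On the other hand, $T_u\cap I^n_7$ is a cone with apex $u$, so it is a deformation retract of $T_u$. Two different simplices $T_u$ meet inside $I^n_2$. So $Z\simeq I^n_7$.

For $n\leq7$ the space $I^n_7$ is contractible. For $n\geq8$, its subcomplex
$$(I^{n-1}_7\times\{-1\})\cup(I^{n-1}_6\times I)$$
deformation retracts onto a copy of $I^{n-1}_7$, which is $6$-connected. The remaining cells are the $2^{n-8}\binom{n-1}7$ cells of dimension $7$ in $I^{n-1}\times\{1\}$. Each of them adds a wedge summand $S^7$, and the formula follows by induction on $n$.
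\end{proof}

\begin{thebibliography}{99}

\bibitem{AA22} M.~Adamaszek and H.~Adams, \emph{On Vietoris--Rips complexes of hypercube graphs}, J. Appl. Comput. Topol. 6 (2022), 177--192.

\bibitem{AV24} H.~Adams and \v Z.~Virk, \emph{Lower bounds on the homology of Vietoris--Rips complexes of hypercube graphs}, arXiv:2309.06222.

\bibitem{BE17} U.~Bauer and H.~Edelsbrunner, \emph{The Morse theory of \v Cech and Delaunay complexes}, Trans. Amer. Math. Soc. 369 (2017), 3741--3762.

\bibitem{BEG26} M.~Bendersky, S.~Elia and J.~Grbi\'c, \emph{Cohomological properties of the Vietoris--Rips complex of a hypercube graph}, arXiv:2605.00705.

\bibitem{BG23} M.~Bendersky and J.~Grbi\'c, \emph{On the connectivity of the Vietoris--Rips complex of a hypercube graph}, arXiv:2311.06407.

\bibitem{Bjo95} A.~Bj\"orner, \emph{Topological methods}, in: Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{BFW24} J.~Briggs, Z.~Feng and C.~Wells, \emph{Facets in the Vietoris--Rips complexes of hypercubes}, arXiv:2408.01288.

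\bibitem{Cso09} P.~Csorba, \emph{Subdivision yields Alexander duality on independence complexes}, Electron. J. Combin. 16(2) (2009), R11.

\bibitem{Feng23} Z.~Feng, \emph{Homotopy types of Vietoris--Rips complexes of hypercube graphs}, arXiv:2305.07084.

\bibitem{GMW26} F.~Galetto, J.~Monta\~no and Z.~Wellner, \emph{Homology of Vietoris--Rips complexes of hypercube graphs via group actions}, arXiv:2606.20784.

\bibitem{Gre09} R.~M.~Green, \emph{Homology representations arising from the half cube}, Adv. Math. 222 (2009), 216--239.

\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Jon10} J.~Jonsson, \emph{Certain homology cycles of the independence complex of grids}, Discrete Comput. Geom. 43 (2010), 927--950.

\bibitem{Sel26} S.~Selvaraja, \emph{Collapsibility of Vietoris--Rips complexes of hypercube graphs in codimension two}, arXiv:2611.20820.

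\bibitem{SW07} J.~Shareshian and M.~L.~Wachs, \emph{Torsion in the matching complex and chessboard complex}, Adv. Math. 212 (2007), 525--570.

\bibitem{Shu23} S.~Shukla, \emph{On Vietoris--Rips complexes (with scale 3) of hypercube graphs}, SIAM J. Discrete Math. 37 (2023), 1472--1495.

\bibitem{Zar24} M.~C.~B.~Zaremsky, \emph{Contractible Vietoris--Rips complexes of $\mathbb Z^n$}, arXiv:2410.11993.

\end{thebibliography}

\end{document}
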